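\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\ehat}{\hat{e}}

\begin{document}
\title{When is a bounded ensemble enough? Localized ensemble Kalman filters
on multiscale and general geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localization lets an ensemble Kalman filter (EnKF) run with far fewer members
than state variables. Its theory assumes a lattice with a single correlation
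length, whereas turbulent fields are correlated at all scales. This paper
determines, for linear systems, exactly which geometries admit an ensemble of
bounded size. Consider systems with approximately local coefficients and a
bounded Kalman covariance. If the index space has Yu's property A, then a
localized EnKF has an error covariance within a factor $1+\epsilon$ of the
optimal one, in every direction and at all times, with an ensemble size that
does not depend on the dimension. If property A fails, there are such systems on
which every rule for computing the gain from a bounded ensemble loses an
arbitrarily large factor. On expander graphs the ensemble must be proportional
to the dimension. The position--scale graph of a wavelet basis has property A.
As a consequence, a fixed number of members filters advection--dissipation
models with power law spectra almost optimally at every scale, uniformly in the
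resolution, the domain size, the viscosity and the Courant number.
\end{abstract}

\section{Introduction}
Data assimilation tracks the state of a system by combining a numerical model
with a stream of noisy observations. In geophysics the dimension $d$ of the
state is too large for its covariance to be stored. The ensemble Kalman filter
(EnKF) uses instead the sample covariance of $K\ll d$ model runs \cite{Ev03}.
What makes this workable is localization: covariances between distant components
are damped or discarded, so that few of them have to be estimated
\cite{HM98,HWS01}.

Tong \cite{T18} gave a rigorous account of the localized EnKF (LEnKF) for linear
systems with banded dynamics. With $K$ of order $\log d$, he showed that the
filter error is dominated by the ensemble covariance, provided this covariance
keeps a localized structure. He verified the structure for weak interactions and
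sparse observations. Later work treats a nonlinear filter with complete and
accurate observations \cite{dWT20}, and a single localized analysis step
\cite{AS24}. The closest recent result is due to Cheng, Sanz-Alonso and Waniorek
\cite{CSW26}. For weakly coupled blocks with noiseless dynamics, they compare a
localized square root filter with the Kalman filter uniformly in time. Their
ensemble size is logarithmic in the number of blocks, and a bias of the order of
the coupling remains. Without localization, the known bounds need either $K>d$
\cite{DNR26} or a low effective dimension \cite{MT18,ABS24,CSW26}.

Two explanations for small ensembles are thus available: correlations extend
over a few grid points, or a few modes carry the uncertainty. A turbulent field
fits neither. When the mesh is refined, correlations extend over more and more
grid points, the noise covariance becomes ill conditioned, and advection crosses
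more and more cells in one cycle. Effective dimension bounds still control the
most energetic scales of a fixed domain, but they give no relative accuracy at
the other scales. In \cite{T18} mesh refinement is regarded as unsuited to
localization. Practitioners have responded by localizing in position and scale
together \cite{Bu12,BS15}. Tapering in wavelet coordinates has been analyzed for
a static covariance \cite{HHKS24}, but we know of no guarantee for a cycling
filter.

Localizing in position and scale amounts to changing the distance between
components. The new geometry has exponential volume growth, so arguments that
sum a decaying covariance over a lattice do not apply to it. This raises a more
basic question: for which distances does localization work at all? We show that
the answer is property A, a condition introduced by Yu \cite{Yu00} in his work
on the coarse Baum--Connes conjecture.

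The results can be summarized as follows.
\begin{enumerate}
\item Both the mean and the inverse mean of a localized sample covariance obey
bounds in which $d$ does not appear (Theorem \ref{thm:sampling}). So if the
Kalman covariance is nearly unchanged by localization, an LEnKF is nearly
optimal with a dimension free ensemble (Theorem \ref{thm:perf}).
\item On every geometry, the Kalman covariance inherits approximate bandedness
from the coefficients (Theorem \ref{thm:struct}). Interactions may be strong,
the dynamics may be unstable, and the observations may be arbitrarily accurate.
\item A bounded ensemble suffices for all such systems if and only if the index
space has property A (Theorem \ref{thm:main}). The negative half is information
theoretic. It applies to every way of turning a forecast ensemble into a gain.
\item For a class of stochastic turbulence models, one ensemble size gives
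nearly optimal estimates at all scales and at all resolutions
(Theorem \ref{thm:turb}).
\end{enumerate}
The filter in the positive results is not the recursion of \cite{T18}. It
redraws its members from the localized covariance, and it uses staggered
independent subensembles.

Section \ref{sec:main} sets up the problem and states the general results.
Section \ref{sec:turb} presents the turbulence model. Section \ref{sec:moments}
studies localized sample covariances, and Section \ref{sec:error} the filter
error. Section \ref{sec:struct} establishes the localized structure, in general
and for the turbulence model. Section \ref{sec:lower} proves the lower bound,
and Section \ref{sec:conc} discusses what remains open.

\section{Main Results}
\label{sec:main}
\subsection{Problem Setup}
We write $\|\cdot\|$ for the Euclidean norm and its operator norm, $\circ$ for
the entrywise product, and $A\preceq B$ when $B-A$ is positive semidefinite
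(PSD). Components are indexed by points of a countable metric space $(V,\dist)$.
We assume bounded geometry, which means
\[
\calB_r:=\sup_i\#\{j:\dist(i,j)\le r\}<\infty\quad\text{for all }r<\infty.
\]
Infinite distances are allowed, so that $V$ can be a disjoint union of domains
of different sizes. A matrix has bandwidth $r$ if its $(i,j)$ entry vanishes
whenever $\dist(i,j)>r$.

\subsubsection*{Kalman filter}
A system is indexed by a finite set $\calI\subset V$, of cardinality $d$, and
has the form
\begin{equation}
\label{sys}
\begin{gathered}
X_{n+1}=A_nX_n+b_n+\xi_{n+1},\quad \xi_n\sim\calN(0,Q_n),\quad
X_0\sim\calN(x_0,Q_0),\\
Y_n=H_nX_n+\zeta_n,\quad \zeta_n\sim\calN(0,I).
\end{gathered}
\end{equation}
The coefficients are deterministic and the noises are independent. The
observation noise has been normalized, so accurate observations correspond to a
large matrix $J_n:=H_n^TH_n$. Define the gain and the Riccati map by
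\[
\mathcal G_n(C)=CH_n^T(H_nCH_n^T+I)^{-1},\qquad
\Ric_n(C)=A_n(C^{-1}+J_n)^{-1}A_n^T+Q_{n+1}.
\]
The Kalman filter has forecast covariances $P_0=Q_0$, $P_{n+1}=\Ric_n(P_n)$ and
analysis covariances $P_n^a=(P_n^{-1}+J_n)^{-1}$. We assume throughout that
\begin{equation}
\label{eq:bdd}
I\preceq Q_n,\qquad P_n\preceq MI\qquad\text{for all }n.
\end{equation}
The first condition normalizes a nondegenerate system noise. The second says
that the optimal filter has bounded error, without which no filter does. Since
$Q_n\preceq P_n$, we have $P_n/M\preceq Q_n\preceq P_n$.

\subsubsection*{Localization techniques}
A \emph{taper} is a matrix of the form
\[
[\Phi]_{i,j}=\sum_a\phi_a(i)\phi_a(j),\qquad \sum_a\phi_a(i)^2=1,
\]
where $\phi_a$ are countably many real functions on $V$. The support of $\phi_a$
is called a \emph{patch}, and $S$ denotes the largest cardinality of a patch. A
taper restricts to a taper on $\calI$. Compactly supported correlation functions
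built by self-convolution, as in \cite{GC99}, are the model for this definition.

\begin{defn}
$V$ has \emph{property A} if, for all $r<\infty$ and $\eta>0$, there is a taper
whose patches have uniformly bounded diameter and such that
$[\Phi]_{i,j}\ge1-\eta$ whenever $\dist(i,j)\le r$.
\end{defn}
For bounded geometry this is one of the standard equivalent forms of Yu's
definition \cite{Wi09}. Lattices, and trees and hyperbolic graphs of bounded
degree, have property A. A space containing a sequence of expanders does not.

\subsubsection*{Localized EnKF with staggered subensembles}
The filter has three parameters: a taper $\Phi$, a subensemble size $K$ and a
lifetime $\tau\ge1$. A subensemble started at time $t_0$ has covariance
$C_{t_0}=Q_{t_0}$. Given $C_t$, it sets $G=\mathcal G_t(C_t)$ and performs a
perturbed observation update followed by a forecast:
\begin{equation}
\label{eq:sub}
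\begin{gathered}
u^{(k)}\sim\calN(0,C_t),\quad\zeta^{(k)}\sim\calN(0,I),\quad
w^{(k)}=A_t\big[(I-GH_t)u^{(k)}+G\zeta^{(k)}\big],\\
C_{t+1}=\Phi\circ\Big(\frac1K\sum_{k=1}^Kw^{(k)}(w^{(k)})^T\Big)+Q_{t+1}.
\end{gathered}
\end{equation}
All draws are independent given $C_t$. No factorization of $C_{t+1}$ is needed
for the next draw, because $K^{-1/2}\sum_k\omega_k\circ w^{(k)}+\xi$ has law
$\calN(0,C_{t+1})$ for independent $\omega_k\sim\calN(0,\Phi)$ and
$\xi\sim\calN(0,Q_{t+1})$. This is a random version of ensemble modulation
\cite{BH09}. Resampling without localization is studied in \cite{ABS24}.

Each time $n$ has its own independent subensemble, which starts at time
$\max\{n-\tau,0\}$ and is discarded at time $n$. Let $\Chat_n$ be its final
covariance. The forecast $\widehat X_n$ and the analysis $\overline X_n$ follow
\begin{equation}
\label{eq:mean}
\overline X_n=\widehat X_n+\mathcal G_n(\Chat_n)(Y_n-H_n\widehat X_n),\qquad
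\widehat X_{n+1}=A_n\overline X_n+b_n.
\end{equation}
One cycle takes at most $\tau K+1$ model runs. Using separate subensembles to
keep a gain independent of the errors it corrects is an idea of Houtekamer and
Mitchell \cite{HM98}.

The errors are $\ehat_n=\widehat X_n-X_n$ and $e_n=\overline X_n-X_n$.
Expectations include the sampling randomness. The initial guess $\widehat X_0$
is deterministic, and $\nu\ge0$ denotes a number with
$\E\ehat_0\ehat_0^T\preceq(1+\nu)P_0$. One can take $\nu=0$ if
$\widehat X_0=x_0$.

\subsection{Sampling errors of the localized covariance}
Concentration in operator norm requires a union bound over $\calI$, which is the
source of the factor $\log d$ in \cite{T18}. We avoid it by working with two
matrix valued expectations.

\begin{thm}
\label{thm:sampling}
Let $w^{(1)},\dots,w^{(K)}$ be independent with law $\calN(0,B)$, and put
$Z=K^{-1}\sum_kw^{(k)}(w^{(k)})^T+Q$ with $Q\succ0$. If $K>S+1$, then
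\[
\E\,\Phi\circ Z=\Phi\circ(B+Q),\qquad
\E\big[(\Phi\circ Z)^{-1}\big]\preceq\frac{K}{K-S-1}\,\Phi\circ\big[(B+Q)^{-1}\big].
\]
\end{thm}

The Riccati map is concave both as a function of the covariance and as a map of
inverse covariances. Both bounds can therefore be iterated, with the following
outcome.

\begin{thm}
\label{thm:perf}
Suppose \eqref{eq:bdd} and the following conditions hold.
\begin{enumerate}[1)]
\item $\|\Phi\circ Z-Z\|\le\eta$ for $Z=Q_n,\,P_n,\,P_n^{-1}$ and all $n$.
\item $\delta:=\eta+(S+1)/K+e^{-\tau/(2M)}\le M^{-4}/30$.
\end{enumerate}
Then for all $n\ge0$ the ensemble covariance satisfies
\begin{equation}
\label{eq:fid}
\E\Chat_n\preceq(1+4M\delta)P_n,\qquad
\E\big[\Chat_n^{-1}\big]\preceq(1+9M^2\delta)P_n^{-1}.
\end{equation}
Moreover, with $\epsilon_n=60M^4\delta+2\nu e^{-n/(2M)}$,
\[
\E\ehat_n\ehat_n^T\preceq(1+\epsilon_n)P_n,\qquad
\E e_ne_n^T\preceq(1+\epsilon_n)P_n^a.
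\]
\end{thm}
The last bound is relative and holds in the PSD order. Every linear functional
of the state is estimated almost optimally, however small its optimal error is.

\subsection{Localized structure of the Kalman covariance}
\begin{defn}
A family of operators, each acting on $\ell^2$ of a subset of $V$, is
\emph{quasi-banded} if it is bounded in norm and, for each $\epsilon>0$, there
is an $r$ such that every member is within $\epsilon$ in norm of an operator of
bandwidth $r$.
\end{defn}
No rate of decay and no summability of the entries is required.

\begin{defn}
\label{def:class}
A class of systems \eqref{sys} is \emph{uniformly local} if the following hold,
with the families ranging over all times and all systems in the class.
\begin{enumerate}[1)]
\item Condition \eqref{eq:bdd} holds with a common $M$.
\item The families $\{Q_n\}$ and $\{(I+J_n)^{-1}\}$ are quasi-banded.
\item The family $\{A_nBA_n^T\}$ is quasi-banded whenever $\{B\}$ is.
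\end{enumerate}
\end{defn}
Condition 3) holds if $\{A_n\}$ is quasi-banded, as in \cite{T18}. It also
permits transport over arbitrarily long distances, as long as neighbors remain
neighbors. Condition 2) holds if $\{Q_n\}$ is quasi-banded and individual
components are observed, at any locations and with independent errors of any
variances.

\begin{thm}
\label{thm:struct}
For a uniformly local class, the families $\{P_n\}$ and $\{P_n^{-1}\}$ are
quasi-banded.
\end{thm}
That a Riccati solution stays in an algebra containing the coefficients is a
known principle in control theory \cite{Bun85}; see \cite{SLQWA23} for decay
estimates on networks. The version above allows unbounded $J_n$ and unbanded
transport, and Section \ref{sec:turb} needs both.

\subsection{Main result: the geometries that admit a bounded ensemble}
To rule out all forms of localization at once, we give the filter an ideal
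input. A \emph{$K$-sample gain} at time $n$ is a measurable function of $K$
independent draws from $\calN(0,P_n-Q_n)$ and of independent auxiliary
randomness. The function may depend on $n$, on the geometry, and on the
observation and noise matrices, but not on the dynamics. We apply the gain to
the exact Kalman forecast. The system noise can be added to the draws through
the auxiliary randomness. Domain localization, covariance localization,
thresholding and inflation are all rules of this kind.

\begin{thm}
\label{thm:main}
Let $V$ have bounded geometry.
\begin{enumerate}[a)]
\item Suppose $V$ has property A. For every uniformly local class and every
$\epsilon>0$ there are $\Phi$, $K$ and $\tau$ such that, for every system in the
class and all $n\ge0$, the LEnKF \eqref{eq:sub}--\eqref{eq:mean} satisfies
\[
\E e_ne_n^T\preceq\big(1+\epsilon+2\nu e^{-n/(2M)}\big)P_n^a.
\]
\item Suppose $V$ has finite distances and does not have property A. For every
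$\Lambda\ge1$ there is a uniformly local class with the following property. For
every $K$, every odd $n$ and every $K$-sample gain, some system in the class has
\[
\E e_ne_n^T\not\preceq\Lambda P_n^a.
\]
\item If $V$ is a disjoint union of regular graphs of a fixed degree with a
uniform spectral gap, the conclusion of b) holds on each graph with $d$ vertices
whenever $K<c\Lambda^{-5}d$. Here $c>0$ is an absolute constant.
\end{enumerate}
\end{thm}
For the systems in b), the gain in \eqref{eq:mean} at odd times is a $K$-sample
gain, and it is applied to the exact Kalman forecast. So for spaces with finite
distances, the conclusion of a) is equivalent to property A.

\subsection{Localization radius}
Theorem \ref{thm:perf} separates the two effects of the radius. Larger patches
reduce the bias $\eta$ and increase the sampling error $(S+1)/K$. Property A is
the statement that $\eta$ can be made small while $S$ stays finite, so a fixed
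number of members per patch variable is enough. The obstruction in b) is a
direction of large variance that is spread so thinly that it barely affects any
single entry of the covariance.

\section{A multiscale stochastic turbulence model}
\label{sec:turb}
\subsection{Model setup}
Let $\mathbb T=(\mathbb R/N\mathbb Z)^m$, with $N$ a power of two, and write
$\langle k\rangle=(1+|k|^2)^{1/2}$. Let $\psi_\lambda$ be the periodized Meyer
wavelet basis of $L^2(\mathbb T)$ \cite{Me92}. An index $\lambda=(j,x,e)$
consists of a level $j\ge0$, a position $x\in2^{-j}\mathbb Z^m/N\mathbb Z^m$ and
a type $e\in\{0,1\}^m$. The type $e=0$, the scaling function, occurs only at
level $0$. Let $\Pi$ project onto the levels $j\le j_*$, so the mesh size is
$2^{-j_*}$.

The model is a semi-Lagrangian step followed by dissipation and forcing:
\begin{equation}
\label{eq:pde}
\theta_{n+1}=\Pi\big[D_n(-i\nabla)\,\mathcal U_n\theta_n+f_{n+1}\big],\qquad
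(\mathcal U_n\theta)(y)=a_n(y)\,\theta(\chi_n(y)),\qquad\theta_0=\Pi f_0.
\end{equation}
The $f_n$ are independent centered stationary Gaussian fields with spectral
densities $q_n$. We fix $s\in\mathbb R$ and constants $c_q>0$, $M_0,M_1,\dots$,
and assume the following.
\begin{enumerate}[(M1)]
\item Each $\chi_n$ is a diffeomorphism of $\mathbb T$. The derivatives of order
$p\ge1$ of $\chi_n$ and $\chi_n^{-1}$, and those of order $p\ge0$ of $a_n$, are
bounded by $M_p$.
\item $D_n$ and $q_n$ are real even functions on $\mathbb R^m$, with
$q_n(k)\ge c_q\langle k\rangle^{-2s}$ and, for all $p\ge0$,
\[
|\nabla^pD_n(k)|\le M_p\langle k\rangle^{-p},\qquad
|\nabla^pq_n(k)|\le M_p\langle k\rangle^{-2s-p}.
\]
\end{enumerate}
The displacement $\chi_n(y)-y$ is not restricted. The choice
$D_n(k)=e^{-\kappa|k|^2}$ satisfies (M2) uniformly in the viscosity
$\kappa\in[0,1]$. The exponent $s=m/2+1/3$ gives a $k^{-5/3}$ spectrum, and
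$m=2$, $s=1$ gives the $k^{-1}$ spectrum of Batchelor.

We allow two kinds of observations.
\begin{enumerate}[(O1)]
\item An arbitrary, time dependent set of wavelet coefficients is observed, with
independent errors of arbitrary positive variances. Such error models are used
for images \cite{CNPV15}.
\item $s=1$, and one observes $\theta_n(y)+\ell_n(y)\dot W_n(y)$ in physical
space. Here $\dot W_n$ is white noise, and $\ell_n\ge2^{-j_*}$ is any function
with Lipschitz constant at most $1/2$.
\end{enumerate}
In (O2), $\ell_n(y)$ is the finest scale resolved near $y$. It can range from
the mesh size to the domain size within one network.

The state vector is $[X_n]_\lambda=c_02^{js}\langle\theta_n,\psi_\lambda\rangle$,
where $c_0$ is a constant that makes $Q_n\succeq I$. In these coordinates,
$P_n\preceq MI$ says that the optimal forecast error is at most a multiple of
the forcing at each scale.

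\subsection{Localization in position and scale}
Join $(j,x,e)$ and $(j',x',e')$ by an edge if $|j-j'|\le1$ and
$|x-x'|_\infty\le2^{-\min\{j,j'\}}$. Let $V$ be the disjoint union of these
graphs over $N$, with the graph distance. The degrees are bounded. A set of
pairs has bounded distance exactly when $|j-j'|$ and $2^j|x-x'|$ are bounded on
it.

Let $L$ be a power of two, and partition the indices at random as follows. Cut
the levels into bands of $L$ consecutive integers, with a uniformly random
offset. In a band whose coarsest level is $j_b\ge0$, cut the torus into cubes of
side $\min\{L2^{-j_b},N\}$, with a uniformly random shift. A cell consists of
the indices in one band with positions in one cube. Define
\[
[\Phi_L]_{\lambda,\mu}=\mathbb P(\lambda\text{ and }\mu\text{ lie in the same cell}).
\]
Thus the spatial radius is proportional to the wavelength, as in
\cite{Bu12,BS15}.

\begin{thm}
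\label{thm:turb}
Fix $m$, $s$, the constants in (M1) and (M2), and $M$. For every $\epsilon>0$
there are $L$, $K$ and $\tau$ with the following property. Take any $N$, any
$j_*$, and any model \eqref{eq:pde} with observations (O1) or (O2) such that
$P_n\preceq MI$ for all $n$. Let $\bar\theta_n$ be the analysis of the LEnKF with
taper $\Phi_L$, started from zero, and let $\theta_n^{\rm Kal}$ be the Kalman
analysis. Then
\[
\E\langle\theta_n-\bar\theta_n,g\rangle^2\le(1+\epsilon)\,
\E\langle\theta_n-\theta_n^{\rm Kal},g\rangle^2
\qquad\text{for all }n\ge0,\ g\in L^2(\mathbb T).
\]
\end{thm}

\begin{rem}
The hypothesis on $P_n$ can be checked as follows. Suppose there are coordinate
projections $O_n$ with $J_n\succeq cO_n$ and $\|A_n(I-O_n)\|\le\rho<1$. If
$P_n\preceq tI$, then $P_n^a\preceq t(I-O_n)+c^{-1}O_n$, and hence
$\|P_{n+1}\|\le\rho^2t+c^{-1}\|A_n\|^2+\|Q_{n+1}\|$. So $P_n$ is bounded. With
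$O_n=0$ this covers any network when the damping is strong enough.

For $D_n=e^{-\kappa|k|^2}$, estimate \eqref{eq:scale} below shows that $A_n$ has
norm at most $1/2$ on the levels with $2^j\ge C\kappa^{-1/2}$, where $C$ does
not depend on $\kappa$. It then suffices to observe the coarser levels with a
signal to noise ratio bounded below. This case allows any amount of stretching
and growth.
\end{rem}

\section{Moments of localized random matrices}
\label{sec:moments}
\subsection{Concavity}
\begin{lem}
\label{lem:concave}
For $Q\succ0$ and any matrices $A,H$, the maps
\[
C\mapsto(C^{-1}+H^TH)^{-1},\qquad\Omega\mapsto(A\Omega^{-1}A^T+Q)^{-1}
\]
are increasing and concave on positive definite matrices. Consequently, so are
$C\mapsto\Ric_n(C)$ and $\Omega\mapsto\Ric_n(\Omega^{-1})^{-1}$.
\end{lem}
\begin{proof}
Completing the square gives
\begin{align*}
x^T(C^{-1}+H^TH)^{-1}x&=\min_y\big\{(x-H^Ty)^TC(x-H^Ty)+\|y\|^2\big\},\\
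x^T(A\Omega^{-1}A^T+Q)^{-1}x&=\min_z\big\{z^T\Omega z+(x-Az)^TQ^{-1}(x-Az)\big\}.
\end{align*}
Each right side is a minimum of increasing affine functions of the matrix.
Finally, $\Ric_n(\Omega^{-1})^{-1}$ is the second map evaluated at $\Omega+J_n$.
\end{proof}
Concavity has been used before to show that sampling makes the EnKF
underestimate its covariance \cite{FB07}. Using it on the inverse as well bounds
the size of that underestimate.

\subsection{Summation over patches}
Let $F_a$ be the diagonal matrix with entries $\phi_a(i)$. Then
$\Phi\circ Z=\sum_aF_aZF_a$, and $x\mapsto(F_ax)_a$ is an isometry. It follows
that $Z\mapsto\Phi\circ Z$ preserves the PSD order and does not increase the
operator norm.

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
The first identity is linearity. Write $[Z]_a$ for the principal submatrix on
patch $a$. This matrix and its inverse are extended by zero when necessary. The
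matrices
\[
\begin{pmatrix}F_a[Z]_aF_a&F_a^2\\F_a^2&F_a[Z]_a^{-1}F_a\end{pmatrix}
\]
are PSD, and their off-diagonal blocks sum to $I$. Taking a Schur complement of
the sum gives a form of Choi's inequality \cite{Ch74}:
\begin{equation}
\label{eq:choi}
(\Phi\circ Z)^{-1}\preceq\sum_aF_a[Z]_a^{-1}F_a.
\end{equation}
Suppose patch $a$ has $p\le S$ points. Then $[Z]_a$ has the law of
$[B]_a^{1/2}W[B]_a^{1/2}+[Q]_a$, where $W$ is the sample covariance of $K$
standard Gaussian vectors in $\mathbb R^p$. The inverse Wishart mean is
\[
\E W^{-1}=\frac K{K-p-1}I\preceq\gamma I,\qquad\gamma:=\frac K{K-S-1}.
\]
Apply Lemma \ref{lem:concave} and Jensen's inequality with $\Omega=W^{-1}$:
\[
\E[Z]_a^{-1}\preceq\big(\gamma^{-1}[B]_a+[Q]_a\big)^{-1}
\preceq\gamma[B+Q]_a^{-1}\preceq\gamma\big[(B+Q)^{-1}\big]_a.
\]
The last step holds because the inverse of a principal submatrix is dominated by
the same submatrix of the inverse. Substitution into \eqref{eq:choi} proves the
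claim.
\end{proof}

\section{Error analysis of the LEnKF}
\label{sec:error}
\subsection{Contraction of the Riccati map}
\begin{lem}
\label{lem:contract}
Assume \eqref{eq:bdd}. For $\lambda,\mu\ge1$, and with
$\mu'=1+(1-1/M)(\mu-1)$,
\[
\Ric_n(\lambda P_n)-Q_{n+1}\preceq\lambda(P_{n+1}-Q_{n+1}),\qquad
\Ric_n(P_n/\mu)\succeq P_{n+1}/\mu'.
\]
\end{lem}
\begin{proof}
The first claim follows from
$(\lambda^{-1}P_n^{-1}+J_n)^{-1}\preceq\lambda P_n^a$. Likewise
$(\mu P_n^{-1}+J_n)^{-1}\succeq P_n^a/\mu$, and so
\[
\Ric_n(P_n/\mu)\succeq\mu^{-1}P_{n+1}+(1-\mu^{-1})Q_{n+1}
\succeq\frac{M+\mu-1}{\mu M}P_{n+1}.
\]
The reciprocal of the last coefficient is
$1+(\mu-1)(M-1)/(M+\mu-1)\le\mu'$.
\end{proof}

\subsection{Cost of an inexact gain}
For a gain $G$, write $\mathcal A_G(\Gamma)=(I-GH)\Gamma(I-GH)^T+GG^T$. This is
the analysis error covariance when the forecast error covariance is $\Gamma$.

\begin{lem}
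\label{lem:gain}
Let $P\succ0$, and let $C$ be a random matrix with $C\succeq P/M$ almost surely,
where $M\ge1$. Suppose $\E C\preceq(1+\alpha)P$ and
$\E C^{-1}\preceq(1+\beta)P^{-1}$. Then $G=CH^T(HCH^T+I)^{-1}$ satisfies
\[
\E\mathcal A_G(P)\preceq\big(1+M(\alpha+\beta)\big)P^a,\qquad
P^a=(P^{-1}+H^TH)^{-1}.
\]
\end{lem}
\begin{proof}
After a linear change of coordinates we may take $P=I$, so that
$P^a\preceq I$. Put $R_*=HH^T+I$, $R=HCH^T+I$ and $G_*=H^TR_*^{-1}$. Direct
computation gives
\[
\mathcal A_G(I)=P^a+(G-G_*)R_*(G-G_*)^T,\qquad G-G_*=P^a(C-I)H^TR^{-1}.
\]
We have $R_*\preceq MR$ and $H^TR^{-1}H\preceq C^{-1}$. Therefore
\[
\mathcal A_G(I)-P^a\preceq MP^a(C-I)C^{-1}(C-I)P^a=MP^a(C+C^{-1}-2I)P^a.
\]
Now take expectations and use $(P^a)^2\preceq P^a$.
\end{proof}

\subsection{Error analysis}
\begin{proof}[Proof of Theorem \ref{thm:perf}]
Put $\rho=1-1/(2M)$. Steps 1 and 2 follow one subensemble. Given $C_t$, its
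vectors $w^{(k)}$ are independent with law $\calN(0,\Ric_t(C_t)-Q_{t+1})$.

\medskip\noindent\textbf{Step 1: the mean of the covariance.}
Suppose $\E C_t\preceq\lambda P_t$ with $\lambda\ge1$. By Lemmas
\ref{lem:concave} and \ref{lem:contract}, condition 1) and \eqref{eq:bdd},
\begin{align*}
\E C_{t+1}&\preceq\lambda\,\Phi\circ(P_{t+1}-Q_{t+1})+Q_{t+1}\\
&\preceq\lambda(1+2\eta)P_{t+1}-(\lambda-1)Q_{t+1}
\preceq\big(1+\rho(\lambda-1)+2\eta\big)P_{t+1}.
\end{align*}
The last step uses $\eta\le1/(4M)$. At the start we can take $\lambda=1$, since
$Q_{t_0}\preceq P_{t_0}$. Hence $\lambda\le1+4M\eta$ throughout, which proves
the first bound in \eqref{eq:fid}.

\medskip\noindent\textbf{Step 2: the mean of its inverse.}
Suppose $\E C_t^{-1}\preceq\mu P_t^{-1}$ with $\mu\ge1$. By Lemmas
\ref{lem:concave} and \ref{lem:contract},
\[
\E\big[\Ric_t(C_t)^{-1}\big]\preceq\Ric_t(P_t/\mu)^{-1}\preceq\mu'P_{t+1}^{-1}.
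\]
Condition 1) gives $\Phi\circ Q_{t+1}\preceq(1+\eta)Q_{t+1}$ and
$\Phi\circ P_{t+1}^{-1}\preceq(1+M\eta)P_{t+1}^{-1}$. The first of these implies
$C_{t+1}\succeq(1+\eta)^{-1}\Phi\circ Z$, with $Z$ as in Theorem
\ref{thm:sampling}. Applying that theorem conditionally on $C_t$, we get
\[
\E C_{t+1}^{-1}\preceq b\,\mu'P_{t+1}^{-1},\qquad
b=\frac{(1+\eta)(1+M\eta)}{1-(S+1)/K}\le e^{2M\delta}\le1+4M\delta.
\]
Since $4M\delta\le1/(2M)$, we have $b\mu'-1\le\rho(\mu-1)+4M\delta$. At the
start we can take $\mu=M$, or $\mu=1$ if $t_0=0$. When the subensemble is used,
it therefore has $\mu-1\le M\rho^\tau+8M^2\delta\le9M^2\delta$. This completes
\eqref{eq:fid}.

\medskip\noindent\textbf{Step 3: the filter error.}
Let $G_n=\mathcal G_n(\Chat_n)$ and $\Gamma_n=\E\ehat_n\ehat_n^T$. The errors
satisfy
\[
e_n=(I-G_nH_n)\ehat_n+G_n\zeta_n,\qquad\ehat_{n+1}=A_ne_n-\xi_{n+1}.
\]
The gain $G_n$ depends only on the random numbers of subensemble $n$. So $G_n$,
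$\ehat_n$ and $\zeta_n$ are independent, and
$\E e_ne_n^T=\E\mathcal A_{G_n}(\Gamma_n)$.

Suppose $\Gamma_n\preceq r_nP_n$ with $r_n\ge1$. We have
$\Chat_n\succeq Q_n\succeq P_n/M$, so Lemma \ref{lem:gain} and \eqref{eq:fid}
give
\begin{equation}
\label{eq:ana}
\E e_ne_n^T\preceq r_n'P_n^a,\qquad r_n'=r_n(1+13M^3\delta).
\end{equation}
It follows that
\[
\Gamma_{n+1}\preceq r_n'(P_{n+1}-Q_{n+1})+Q_{n+1}
\preceq\big(1+(1-1/M)(r_n'-1)\big)P_{n+1}.
\]
Since $13M^3\delta\le1/(2M)$, we can take
$r_{n+1}-1=\rho(r_n-1)+13M^3\delta$. Starting from $r_0=1+\nu$, we obtain
$r_n\le1+26M^4\delta+\nu\rho^n$. With \eqref{eq:ana}, this gives
$r_n\le r_n'\le1+\epsilon_n$.
\end{proof}

\section{Localized covariance for linear systems}
\label{sec:struct}
\subsection{General geometries}
\begin{lem}
\label{lem:alg}
\begin{enumerate}[a)]
\item Sums, products, transposes, submatrices and uniform limits of quasi-banded
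families are quasi-banded. So is $\{h(B)\}$, if $\{B\}$ is a symmetric
quasi-banded family and $h$ is continuous on a compact interval containing all
the spectra.
\item Let $\{B\}$ and $\{B'\}$ be symmetric quasi-banded families with spectra
in a compact subset of $(0,\infty)$. Let $\{J\}$ be PSD matrices, not
necessarily bounded as a family. If $\{(B+J)^{-1}\}$ is quasi-banded, then so is
$\{(B'+J)^{-1}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For a), note that bandwidths add under products, and approximate $h$ uniformly
by polynomials. For b), the family $W=(B+J)^{-1/2}$ is quasi-banded by a). Hence
so is $W(B'+J)W=I+W(B'-B)W$. Its spectra lie in a compact subset of
$(0,\infty)$, because $B'+J$ and $B+J$ are uniformly comparable. Now apply a) to
\[
(B'+J)^{-1}=W\big[I+W(B'-B)W\big]^{-1}W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:struct}]
Define $P_n^{(0)}=Q_n$, $P_0^{(t)}=Q_0$ and
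$P_{n+1}^{(t+1)}=\Ric_n(P_n^{(t)})$. By monotonicity,
$I\preceq P_n^{(t)}\preceq P_n$. For each fixed $t$ the family $\{P_n^{(t)}\}$
is quasi-banded, by induction on $t$. Indeed, Lemma \ref{lem:alg} b) with $B=I$
and $B'=(P_n^{(t)})^{-1}$ handles the analysis step, and Definition
\ref{def:class} handles the forecast step.

Lemma \ref{lem:contract} gives $P_n^{(t)}\succeq P_n/\mu_t$ with
$\mu_t=1+M(1-1/M)^t$. Thus $\|P_n-P_n^{(t)}\|\le M(\mu_t-1)$, which tends to
zero uniformly over the class. Lemma \ref{lem:alg} a) now applies to $\{P_n\}$,
and then to $\{P_n^{-1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Fix $\eta\in(0,1)$. By Theorem \ref{thm:struct} there is an $r$ such that each
$Z\in\{Q_n,P_n,P_n^{-1}\}$ is within $\eta/3$ of a matrix $Z'$ of bandwidth $r$.
Choose a taper with bounded patches such that
\[
1-[\Phi]_{i,j}\le\frac{\eta}{3\calB_r(M+1)}\quad\text{whenever }\dist(i,j)\le r.
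\]
Each row and column of $\Phi\circ Z'-Z'$ has at most $\calB_r$ nonzero entries,
each of size at most $\eta/(3\calB_r)$. So this matrix has norm at most
$\eta/3$. Tapering does not increase the norm of $Z-Z'$, and hence
$\|\Phi\circ Z-Z\|\le\eta$.

Bounded geometry gives $S<\infty$. Choosing $\eta$ small, and then $K$ and
$\tau$ large, we make $\delta$ in Theorem \ref{thm:perf} as small as we wish.
\end{proof}

\subsection{The turbulence model: tapers, forcing and transport}
In the rest of this section, constants do not depend on $N$, $j_*$, $n$ or the
particular model. We drop the time index.

\begin{lem}
\label{lem:taper}
$\Phi_L$ is a taper with patches of uniformly bounded diameter. It satisfies
$S\le(2L2^L)^m$ and $1-[\Phi_L]_{\lambda,\mu}\le(m+1)\dist(\lambda,\mu)/L$.
In particular $V$ has property A.
\end{lem}
\begin{proof}
For each set $a$ that can occur as a cell, let $\phi_a$ be its indicator
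multiplied by $\mathbb P(a\text{ is a cell})^{1/2}$. These functions generate
$\Phi_L$. In a cell, $|j-j'|<L$ and $2^j|x-x'|_\infty\le L2^L$, so the diameters
are bounded. A cell has at most $\sum_{t<L}2^m(L2^t)^m\le(2L2^L)^m$ elements.

Two neighbors fall in different bands with probability at most $1/L$. If they
fall in the same band, then $|x-x'|_\infty\le2^{-j_b}$, and the cubes separate
them with probability at most $m/L$. Sum these bounds along a shortest path.
\end{proof}

Let $\Psi_j$ map a coefficient vector $c$ on level $j$ to
$\sum c_\lambda\psi_\lambda$. We use the following standard properties of Meyer
wavelets \cite{Me92}. They are periodized dilates and translates of finitely
many functions with smooth, compactly supported Fourier transforms. On level $j$
the frequencies satisfy $\langle k\rangle\asymp2^j$, and for every $p$
\begin{equation}
\label{eq:decay}
|\psi_\lambda(y)|\le C_p2^{jm/2}(1+2^j|y-x_\lambda|)^{-p}.
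\end{equation}
For every real $t$,
$\|g\|_{H^t}^2\asymp\sum_j2^{2jt}\|\Psi_j^*g\|^2$.

We first work with all levels $j\ge0$, and view matrices as arrays of blocks
indexed by pairs of levels. Two observations will be used repeatedly.
\begin{enumerate}[(i)]
\item If block $(j,j')$ has norm at most $C2^{-|j-j'|}$, the matrix is bounded.
Deleting the blocks with $|j-j'|>r$ changes it by at most $C2^{-r}$ in norm.
\item Let $\chi$ be a uniformly bi-Lipschitz map of $\mathbb T$, and let
$|j-j'|\le r$. Suppose the entries of block $(j,j')$ are bounded by
$C_r(1+2^j|\chi(x_\lambda)-x_\mu|)^{-m-1}$. By the Schur test, deleting the
entries with $2^j|\chi(x_\lambda)-x_\mu|>R$ changes the block by at most $C_r/R$
in norm.
\end{enumerate}

\begin{prop}
\label{prop:dyn}
Under (M1) and (M2), the family $\{Q\}$ is quasi-banded, $Q\succeq I$ for a
suitable $c_0$, and $\{A\}$ satisfies condition 3) of Definition
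\ref{def:class}.
\end{prop}
\begin{proof}
Consider a Fourier multiplier $h$ with
$|\nabla^ph(k)|\le M_p\langle k\rangle^{t-p}$. The block
$\Psi_j^*h(-i\nabla)\Psi_{j'}$ vanishes unless $|j-j'|\le C$. The rescaled
symbol $2^{-j't}h(2^{j'}k)$ has uniformly bounded derivatives on the Fourier
support of the generating wavelet. So $2^{-j't}h(-i\nabla)\psi_\mu$ obeys
\eqref{eq:decay}, and (ii) applies with $\chi$ the identity.

It follows that the two matrices with blocks
\[
2^{(j-j')s}\Psi_j^*D(-i\nabla)\Psi_{j'},\qquad
2^{(j+j')s}\Psi_j^*q(-i\nabla)\Psi_{j'}
\]
form quasi-banded families. Call the first one $\mathsf D$. The second is
uniformly positive definite, by the norm equivalence for $H^{-s}$, and
$Q/c_0^2$ is a principal submatrix of it.

By the chain rule, $\mathcal U$ is uniformly bounded on $H^t$ for each integer
$t\ge0$. Its adjoint has the same form, so it is also bounded on $H^{-t}$.
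Taking $t\ge|s|+1$, we find that
$\mathsf U_{jj'}=2^{(j-j')s}\Psi_j^*\mathcal U\Psi_{j'}$ satisfies
\begin{equation}
\label{eq:scale}
\|\mathsf U_{jj'}\|\le C2^{-|j-j'|}.
\end{equation}
By \eqref{eq:decay} and (M1), its entries satisfy the hypothesis of (ii). Hence
$\mathsf U$ is a uniform limit of matrices $\mathsf U'$ supported on sets of the
form $\{|j-j'|\le r,\ 2^j|\chi(x_\lambda)-x_\mu|\le R\}$.

Let $B$ have bandwidth $r'$. A nonzero entry of $\mathsf U'B(\mathsf U')^T$ at
$(\lambda,\lambda')$ requires the difference of the levels and
$2^j|\chi(x_\lambda)-\chi(x_{\lambda'})|$ to be bounded in terms of $r,R,r'$.
Since $\chi^{-1}$ is Lipschitz, $\dist(\lambda,\lambda')$ is bounded as well. So
conjugation by $\mathsf U$ preserves quasi-banded families. The same is then
true of $A$, which is the submatrix of $\mathsf D\mathsf U$ on the levels up to
$j_*$.
\end{proof}

\subsection{The turbulence model: observations}
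\begin{prop}
\label{prop:obs}
Under (O1) or (O2), the family $\{(I+J)^{-1}\}$ is quasi-banded.
\end{prop}
\begin{proof}
Under (O1) the matrix $J$ is diagonal, and there is nothing to prove. Under
(O2), put $v=\ell^{-2}$ and $\calL=1-\Delta+v$. Let $\mathsf B$ and $\mathsf J$
have blocks $2^{-j-j'}\Psi_j^*(1-\Delta)\Psi_{j'}$ and
$2^{-j-j'}\Psi_j^*v\Psi_{j'}$. The information matrix $J$ is $c_0^{-2}$ times
the submatrix of $\mathsf J$ on the levels up to $j_*$. As in the previous
proof, $\{\mathsf B\}$ is quasi-banded and uniformly positive definite. The
inverse $\mathsf G=(\mathsf B+\mathsf J)^{-1}$ has blocks
$\mathsf G_{jj'}=2^{j+j'}\Psi_j^*\calL^{-1}\Psi_{j'}$.

\medskip\noindent\textbf{Step 1: decay across scales.}
We use a separation estimate of the type found in \cite{EG78}. The Lipschitz
bound on $\ell$ gives $|\nabla v|^2\le v^3$. For real $u\in H^2$,
\[
2\langle-\Delta u,vu\rangle=2\int v|\nabla u|^2+2\int u\nabla v\cdot\nabla u
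\ge-\frac12\int\frac{|\nabla v|^2}{v}u^2\ge-\frac12\|vu\|_2^2.
\]
Expanding the square gives $\|\calL u\|_2\ge\|(1-\Delta)u\|_2$. Together with
duality and the energy estimate, this shows that $\calL^{-1}$ has norm at most
one as a map
\begin{equation}
\label{eq:maps}
L^2\to H^2,\qquad H^{-1}\to H^1,\qquad H^{-2}\to L^2.
\end{equation}
The first and third maps give $\|\mathsf G_{jj'}\|\le C2^{-|j-j'|}$, so (i)
applies.

\medskip\noindent\textbf{Step 2: decay in space.}
Fix $r$ and let $|j-j'|\le r$. Constants in this step depend on $r$. For a
frequency $k$ of the torus, let $\varepsilon_k$ denote multiplication by
$e^{ik\cdot y}$, and let $E_k$ be the diagonal matrix with entries
$e^{ik\cdot x_\lambda}$. We claim that
\begin{equation}
\label{eq:comm}
\|E_k^*\mathsf G_{jj'}E_k-\mathsf G_{jj'}\|\le C2^{-j}|k|.
\end{equation}
By Step 1, we may assume that $|k|\le c2^j$ for a small $c$. Then
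$\varepsilon_k$ keeps the frequencies of levels $j$ and $j'$ comparable to
$2^j$. By \eqref{eq:decay}, the operator $\Psi_jE_k-\varepsilon_k\Psi_j$ has
norm at most $C2^{-j}|k|$ into $L^2$. Its norm into $H^{-1}$ is therefore at
most $C2^{-2j}|k|$. The same holds on level $j'$. By the second map in
\eqref{eq:maps}, we may replace $E_k^*\mathsf G_{jj'}E_k$ by
$2^{j+j'}\Psi_j^*\varepsilon_k^*\calL^{-1}\varepsilon_k\Psi_{j'}$, at a cost of
$C2^{-j}|k|$.

Next, the resolvent identity gives
\[
\varepsilon_k^*\calL^{-1}\varepsilon_k-\calL^{-1}
=\varepsilon_k^*\calL^{-1}\varepsilon_k\,(2ik\cdot\nabla-|k|^2)\,\calL^{-1}.
\]
By \eqref{eq:maps}, the following bounds hold for the norms into $L^2$:
\[
\|\calL^{-1}\varepsilon_k\Psi_j\|\le C2^{-2j},\qquad
\|(2ik\cdot\nabla-|k|^2)\calL^{-1}\Psi_{j'}\|\le C2^{-j}|k|.
\]
Multiplying these and the factor $2^{j+j'}$ proves \eqref{eq:comm}.

Let $R$ be large. If $R2^{-j}\ge N/2$, the block already has spatial range of
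order $R2^{-j}$. Otherwise, take a real function $g$ supported in a ball of
radius $R2^{-j}$, with $\|g\|_2=1$ and $\|\nabla g\|_2\le C2^j/R$. The squared
moduli $p_k$ of its Fourier coefficients sum to one. The average
$\sum_kp_kE_k^*\mathsf G_{jj'}E_k$ is the entrywise product of $\mathsf G_{jj'}$
with the autocorrelation of $g$. So it vanishes when
$2^j|x_\lambda-x_\mu|>2R$. By \eqref{eq:comm}, its distance from
$\mathsf G_{jj'}$ is at most
\[
C2^{-j}\sum_kp_k|k|\le C2^{-j}\|\nabla g\|_2\le C/R.
\]
With Step 1, this shows that $\{\mathsf G\}$ is quasi-banded.

\medskip\noindent\textbf{Step 3: truncation.}
Let the subscript $1$ denote the levels up to $j_*$, and $2$ the remaining ones.
Since $v\le4^{j_*}$, we have $\mathsf J_{22}\preceq I$. Hence
$\mathsf G_{22}\succeq(\mathsf B_{22}+\mathsf J_{22})^{-1}\succeq cI$. By Lemma
\ref{lem:alg} a), the matrices
\[
(\mathsf B_{11}+\mathsf J_{11})^{-1}
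=\mathsf G_{11}-\mathsf G_{12}\mathsf G_{22}^{-1}\mathsf G_{21}
\]
form a quasi-banded family. Lemma \ref{lem:alg} b) lets us replace
$\mathsf B_{11}$ by $c_0^2I$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turb}]
By Propositions \ref{prop:dyn} and \ref{prop:obs}, the models in the theorem
form a uniformly local class. By Lemma \ref{lem:taper}, the taper in the proof
of Theorem \ref{thm:main} a) can be taken to be $\Phi_L$ with $L$ large. We have
$\nu=0$, and $\langle\theta_n,g\rangle$ is a linear functional of $X_n$. The
claim follows from Theorem \ref{thm:main} a).
\end{proof}

\section{Lower bounds without property A}
\label{sec:lower}
\subsection{Covariances with small entries}
We use the following theorem of Roe and Willett \cite{RW14}. Suppose a metric
space $V$ has bounded geometry and finite distances, and does not have property
A. Then there is a noncompact operator $T_0$ on $\ell^2(V;\mathbb C)$ that is a
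norm limit of bounded operators of finite bandwidth, and whose entries tend to
zero at infinity in $V\times V$. Such an operator is called a ghost.

\begin{lem}
\label{lem:ghost}
On such a space there is a quasi-banded sequence of real PSD matrices $T$,
indexed by finite subsets of $V$, with $\|T\|=1$ and
$\alpha(T):=\max_i[T]_{i,i}\to0$.
\end{lem}
\begin{proof}
Let $T_1$ be the entrywise real part of $T_0^*T_0$. It is a norm limit of real
operators of finite bandwidth. It satisfies $T_1\succeq T_0^*T_0/2$, so it is
PSD and noncompact. If $T_0$ is within $\epsilon$ of an operator of bandwidth
$r$, then
\[
[T_1]_{i,i}\le\epsilon^2+\sum_{j:\dist(i,j)\le r}|[T_0]_{j,i}|^2.
\]
So the diagonal of $T_1$ tends to zero at infinity.

Since $T_1$ is noncompact, there is a $c>0$ such that its principal submatrix on
the complement of any finite set has norm greater than $c$. We can therefore
choose finite sets escaping to infinity on which the principal submatrices have
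norm at least $c$. Divide each of these submatrices by its norm.
\end{proof}

\subsection{No gain can be learned from a small ensemble}
\begin{proof}[Proof of Theorem \ref{thm:main} b) and c)]
\textbf{Step 1: the systems.}
Put $\sigma^2=48\Lambda$ and $\vartheta=16\Lambda\sigma^2$. Take $T$ from Lemma
\ref{lem:ghost}, and let $D$ be any diagonal matrix of signs $D_i$. Set
$Q_n=I$, $b_n=0$, and
\[
A_n=(I+\vartheta DTD)^{1/2},\ H_n=0\quad(n\text{ even}),\qquad
A_n=0,\ H_n=\sigma^{-1}I\quad(n\text{ odd}).
\]
Then $P_n=I$ for even $n$, and $P_n=P:=2I+\vartheta DTD$ for odd $n$. By Lemma
\ref{lem:alg}, these systems form a uniformly local class with
$M=2+\vartheta$. Every subensemble \eqref{eq:sub} has $C_t=I$ at even times. Its
next forecasts are thus independent draws from $\calN(0,P-I)$, as was claimed
after the theorem.

Fix $T$ and an odd $n$, and write $\alpha=\alpha(T)$. Suppose a $K$-sample gain
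achieves $\E e_ne_n^T\preceq\Lambda P_n^a$ for every $D$. We will show that
\begin{equation}
\label{eq:lower}
K\alpha\ge(25\Lambda\vartheta^2)^{-1}.
\end{equation}
We may assume $\vartheta\alpha\le1$, since otherwise \eqref{eq:lower} is
immediate.

\medskip\noindent\textbf{Step 2: what an accurate gain must do.}
Let $G$ be the gain multiplied by $H_n$. Then
\[
\E e_ne_n^T=\E\big[(I-G)P(I-G)^T+\sigma^2GG^T\big].
\]
Let $u$ be a unit vector with $Tu=u$, and put $x=Du$. We have
$P\succeq\vartheta xx^T$, $P_n^a\preceq\sigma^2I$ and
$[P_n^a]_{i,i}\le[P]_{i,i}\le3$. Test the assumed bound on $x$ and on the
coordinate vectors. This gives, for every $D$,
\begin{equation}
\label{eq:three}
\E(1-x^TGx)^2\le\frac1{16},\qquad\E\|G^Tx\|^2\le\Lambda,\qquad
\E[G]_{i,i}^2\le\frac1{16}.
\end{equation}
Now let the signs be independent and uniform, and define
\[
g_j=\sum_{i\ne j}x_i[G]_{i,j},\qquad
F=\sum_jD_ju_jg_j=x^TGx-\sum_ju_j^2[G]_{j,j}.
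\]
By \eqref{eq:three}, $\E F\ge\frac34-\frac14=\frac12$ and
$(\E\|g\|^2)^{1/2}\le\sqrt\Lambda+\frac14\le\frac54\sqrt\Lambda$.

\medskip\noindent\textbf{Step 3: the ensemble does not reveal the signs.}
Let $m_j$ be the conditional mean of $D_j$ given the ensemble, the auxiliary
randomness and all the other signs. These variables determine $g_j$. So by the
Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cs}
\frac12\le\E F=\sum_ju_j\E[m_jg_j]
\le\frac54\sqrt\Lambda\,\max_j(\E m_j^2)^{1/2}.
\end{equation}
Fix the other signs. For $D_j=\pm1$, let $p_\pm$ be the density of the ensemble,
and let $B_\pm\succeq I$ be the covariance of one member. The conditional mean
of $m_j^2$ is
\[
\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\int(\sqrt{p_+}-\sqrt{p_-})^2
\le\int(p_+-p_-)\log\frac{p_+}{p_-}.
\]
For Gaussian densities, the last integral equals
\[
\frac K2\operatorname{tr}\big[B_-^{-1}(B_+-B_-)B_+^{-1}(B_+-B_-)\big]
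\le\frac K2\|B_+-B_-\|_{HS}^2,
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Only row and column $j$ of
$B_+-B_-$ are nonzero. Since $T^2\preceq T$,
\[
\|B_+-B_-\|_{HS}^2=8\vartheta^2\sum_{i\ne j}[T]_{i,j}^2\le8\vartheta^2\alpha.
\]
Thus $\E m_j^2\le4K\vartheta^2\alpha$, and \eqref{eq:cs} gives \eqref{eq:lower}.
As $\alpha(T)\to0$ along the sequence, no fixed $K$ satisfies \eqref{eq:lower}
for all $T$. This proves b).

\medskip\noindent\textbf{Step 4: expanders.}
On a graph with $d$ vertices, let $T$ be the orthogonal projection onto the
constant vectors. The $r$-th power of the lazy random walk matrix has bandwidth
$r$. By the spectral gap, it converges to $T$ exponentially fast, uniformly over
the graphs. So these projections form a quasi-banded family with
$\alpha(T)=1/d$. Since $\vartheta=768\Lambda^2$, \eqref{eq:lower} reads
$K\ge c\Lambda^{-5}d$. This proves c).
\end{proof}

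\section{Conclusion and discussion}
\label{sec:conc}
For linear systems with approximately local coefficients, the success of a
bounded ensemble is decided by the geometry of the index set. With property A, a
localized EnKF is nearly optimal in every direction and at all times. Without
it, there are systems on which no gain computed from a bounded forecast ensemble
comes within a prescribed factor of the optimum. Position--scale space has
property A despite its exponential growth. Localization therefore applies to
mesh refinement as well as to large domains, and Theorem \ref{thm:turb} treats
both limits with one ensemble size.

Several questions are not settled here.
\begin{enumerate}
\item Resampling is used to obtain \eqref{eq:fid}, and staggering is used in
Step 3 of the proof of Theorem \ref{thm:perf}. We do not know whether a single
ensemble without resampling attains the same bound under property A alone.
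\item The ensemble size in Theorem \ref{thm:turb} does not depend on the
resolution, but our bound on it grows exponentially with the band width $L$. A
polynomial dependence on $1/\epsilon$ would probably need localization matrices
that are not PSD. We have not tested the filter numerically.
\item The lower bound concerns gains computed from the forecast ensemble, and
its dynamics are quasi-banded rather than banded. It does not restrict methods
that have direct access to $A_n$.
\item The results are linear and assume a nondegenerate system noise. Nonlinear
transport, rough velocity fields and arbitrary networks of point observations in
the multiscale setting remain to be treated.
\end{enumerate}

\end{document}
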